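\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
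\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Golod ideals of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every unmixed ideal of height two in a regular local ring is either Golod or a complete intersection. This was known for Cohen--Macaulay ideals, by Scheja, and for squarefree monomial ideals, by Briggs, Chau and De Stefani. More generally, if an unmixed ideal of height $h$ is not a complete intersection, then all products of $h$ Koszul homology classes of positive degree vanish. Finally, we show that the symbolic powers $\mathfrak a^{(m)}$, $m\geq 2$, of any ideal of height two are Golod. All results hold in arbitrary characteristic, including mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

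Let $(Q,\n,\Bbbk)$ be a regular local ring of dimension $d$, let $I\subseteq \n^2$ be a nonzero ideal, and set $R=Q/I$. Write $K^R$ for the Koszul complex of $R$ on minimal generators of its maximal ideal, so that $H_*(K^R)\cong\Tor^Q_*(R,\Bbbk)$ as algebras. The ring $R$, or the ideal $I$, is \emph{Golod} when the Poincar\'e series of $\Bbbk$ reaches Serre's upper bound:
\[
\sum_{i\geq 0}\dim_\Bbbk\Tor^R_i(\Bbbk,\Bbbk)\,t^i=\frac{(1+t)^d}{1-\sum_{j\geq 1}\dim_\Bbbk H_j(K^R)\,t^{j+1}}.
\]
By \cite{Golod}, this amounts to the vanishing of all products and Massey products on $H_{\geq 1}(K^R)$. The vanishing of products alone is not enough \cite{Kat}. Our results also apply to homogeneous ideals in a standard graded polynomial ring, by localizing at the irrelevant ideal.

A classical theorem of Scheja \cite{Scheja} says that if $R$ has projective dimension at most two over $Q$, then it is Golod or a complete intersection. Recently, Briggs, Chau and De Stefani obtained the same dichotomy for cover ideals of graphs, that is, for unmixed squarefree monomial ideals of height two \cite[Theorem B and Corollary 3.8]{BCD}. Here \emph{unmixed} means that all associated primes have the same height. Such ideals can have arbitrarily large projective dimension, and the proof in \cite{BCD} rests on the multigrading. Our main result is that no grading or combinatorial structure is needed.

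\begin{theoremx}\label{thmA}
Let $I\subseteq\n^2$ be an unmixed ideal of height two. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $R$ is not Golod;
\item $H_1(K^R)\cdot H_1(K^R)\neq 0$;
\item $I$ is generated by a regular sequence.
\end{enumerate}
\end{theoremx}

Ideals of height one are Golod, so in Scheja's theorem the projective dimension can be replaced by the largest height of an associated prime. In particular, every complete local domain of embedding codimension two is Golod or a complete intersection, and hence has a rational Poincar\'e series. The same holds for the homogeneous coordinate ring of any projective variety of codimension two, such as a curve in $\mathbb P^3$.

The dichotomy fails in height three \cite[Section 3]{BCD}, but there is a version for every height. Bruns \cite{Bruns} proved that $H_1(K^R)^{h+1}=0$ for $h=\Ht I$ when $R$ contains a field, and Dutta \cite{Dutta} studied the vanishing of $H_1(K^R)^h$. For classes of arbitrary degree, the bounds we know of are in terms of the projective dimension, as in the work of B\o gvad and Halperin on Lusternik--Schnirelmann category \cite{BH}; see also \cite{BGP}. We obtain the sharp bound in terms of the height.

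\begin{theoremx}\label{thmB}
Let $I\subseteq \n^2$ be an ideal of height $h\geq 1$. Then $H_{\geq 1}(K^R)^{h+1}=0$. If $I$ is unmixed, then $H_{\geq 1}(K^R)^{h}\neq 0$ if and only if $I$ is generated by a regular sequence.
\end{theoremx}

Unmixedness cannot be dropped from either theorem (Example~\ref{ex:mixed}). It can, however, be traded for a condition at a single component. This applies to symbolic powers, which we take with respect to minimal primes. Herzog and Huneke \cite{HH} showed that these are Golod for homogeneous ideals in characteristic zero. In height two we remove both restrictions.

\begin{theoremx}\label{thmC}
Let $I\subseteq\n^2$ be an ideal of height two. Suppose that $I$ has a minimal prime $P$ of height two, contained in no embedded prime of $I$, such that $IQ_P$ is not generated by a regular sequence. Then $R$ is Golod. In particular, $\mathfrak a^{(m)}$ is Golod for every ideal $\mathfrak a\subseteq Q$ of height two and every $m\geq 2$.
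\end{theoremx}

The proofs use Kodaira vanishing up to alterations, in the spirit of Roberts' use of Cohen--Macaulay complexes \cite{Roberts}. The key step takes place on the blow-up of $I$. There the minimal model of $R$ contains a dg ideal generated by all variables but one, and we show that its $h$-th power is homologically invisible (Proposition~\ref{prop:blowup}). This is a dg analogue of the containment $\mathcal J(I^h)\subseteq I$ for multiplier ideals that underlies \cite{ELS}, and it is related to the derived Brian\c con--Skoda theorem of \cite{MMRS}. As in \cite{BCD}, only products of classes of degree one then remain, and these are handled by linkage.

\section{First technique: Minimal models and linkage}

We keep the notation of the introduction and set $h=\Ht I$. Complexes are graded homologically, and $\cG[j]_i=\cG_{i-j}$.

\subsection{A criterion for the Golod property}
Let $A=Q[T]\to R$ be a minimal model \cite[Section 7.2]{Avr}. This is a dg algebra resolution, free on finite sets $T_i$ of variables of degree $i\geq 1$, exterior for odd $i$ and polynomial for even $i$. The set $\partial(T_1)$ minimally generates $I$, and in $\Bbbk[T]=A\otimes_Q\Bbbk$ one has $\partial(T)\subseteq (T)^2$. There are quasi-isomorphisms of dg algebras
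\[
\Bbbk[T]\longleftarrow A\otimes_Q K^Q\longrightarrow K^R.
\]

\begin{definition}
We say that $R$ satisfies $(N_m)$ if the inclusion $(T)^m\subseteq \Bbbk[T]$ induces the zero map in homology.
\end{definition}

In the language of rational homotopy theory, $(N_m)$ says that the Toomer invariant of $\Bbbk[T]$ is less than $m$.

\begin{lemma}\label{lem:criterion}
If $R$ satisfies $(N_m)$, then $H_{\geq1}(K^R)^m=0$. If $R$ satisfies $(N_2)$, then it is Golod.
\end{lemma}

\begin{proof}
Every element of positive degree in $\Bbbk[T]$ lies in $(T)$, which gives the first claim. Now assume $(N_2)$, and fix a homogeneous basis of $H_{\geq 1}(A\otimes K^Q)$. For each basis element $b$ choose a cycle $\mu(b)$ representing it. By induction on $p$ we find elements of $A\otimes K^Q$ with
\[
\partial\mu(b_1,\dots,b_p)=\sum_{j=1}^{p-1}\overline{\mu(b_1,\dots,b_j)}\,\mu(b_{j+1},\dots,b_p),\qquad\text{where } \overline a=(-1)^{|a|+1}a.
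\]
Indeed, the right-hand side is a cycle whose image in $\Bbbk[T]$ lies in $(T)^2$, so it is a boundary. The image of $\mu$ in $K^R$ is a trivial Massey operation. Hence $R$ is Golod by \cite{Golod}; see \cite[Theorem 5.2.2]{Avr}.
\end{proof}

\subsection{Complete intersections inside $I$}
The lemmas of this subsection are standard, and they do not use that $I\subseteq\n^2$. The first one comes from linkage theory \cite{PS}.

\begin{lemma}\label{lem:embed}
Assume that $I$ is unmixed. Let $\bff=f_1,\dots,f_h$ be a regular sequence in $I$, set $C=Q/(\bff)$, and let $c_1,\dots,c_n$ generate $(\bff):I$. Then the map $\iota\colon R\to C^n$, $r\mapsto (rc_1,\dots,rc_n)$, is injective.
\end{lemma}

\begin{proof}
It is enough to check this at each $P\in\Ass R$. Since $\Ht P=h$, the ring $C_P$ is Artinian Gorenstein, so $IC_P$ is the annihilator of its annihilator.
\end{proof}

\begin{lemma}\label{lem:H1}
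Any product of $h$ classes in $\Tor_1^Q(R,\Bbbk)$ lies in the image of $\Tor^Q_h(Q/(\bff),\Bbbk)\to\Tor_h^Q(R,\Bbbk)$ for some regular sequence $\bff=f_1,\dots,f_h$ in $I$.
\end{lemma}

\begin{proof}
We have $\Tor_1^Q(R,\Bbbk)=I/\n I$, and $\n I$ has height $h$. By prime avoidance, any $h$ classes lift to a regular sequence $\bff$ in $I$. Now use that $\Tor^Q_*(Q/(\bff),\Bbbk)\to\Tor_*^Q(R,\Bbbk)$ is a map of algebras.
\end{proof}

\begin{lemma}\label{lem:approx}
If $W$ is a finitely generated $Q$-module and $N$ has finite length, then $\Ext^i_Q(W,N)=\varinjlim_s\Ext^i_Q(W/\n^sW,N)$. In particular, $\Tor_*^Q(R,\Bbbk)\to\Tor_*^Q(R/\n^tR,\Bbbk)$ is injective for $t\gg0$.
\end{lemma}

\begin{proof}
The module $N$ has an injective resolution by $\n$-torsion modules, and any map from $W$ to such a module factors through some $W/\n^sW$. For the last claim take $W=R$ and $N=\Bbbk$, and dualize the finite-dimensional space $\Ext^*_Q(R,\Bbbk)$.
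\end{proof}

\begin{remark}\label{rem:complete}
In proving our theorems we may assume that $Q$ is complete. Completion does not change $\Bbbk[T]$, the algebra $H_*(K^R)$, or the Golod and complete intersection properties. Moreover, $\Ass\widehat R$ is the union of the sets $\Ass(\widehat Q/P\widehat Q)$ for $P\in\Ass R$. By Lemma~\ref{lem:embed}, applied to $P$, the members of such a set all have height $\Ht P$, and they contract to $P$. Thus unmixedness is preserved. So is the hypothesis of Theorem~\ref{thmC}, with $P$ replaced by any minimal prime of $P\widehat Q$.
\end{remark}

\section{Second technique: Vanishing on alterations}

In this section and the next, $Q$ is complete. Let $P$ be a prime of $Q$, possibly zero, and fix an algebraic closure of its residue field $\kappa(P)$. An \emph{alteration over $P$} is an integral scheme $X$ with a proper, surjective, generically finite map to $\Spec Q/P$, together with a $\kappa(P)$-embedding of its function field in the algebraic closure. These form a cofiltered system, since any two are dominated by a component of their fibre product. We write $X_0$ for the fibre of $X$ over $\n$, which is nonempty.

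The following known theorem is the only deep result that we use.

\begin{theorem}[\cite{BMP,Mur}]\label{thm:vanishing}
Let $X$ be an alteration over $P$, let $\cL$ be a globally generated line bundle on $X$, and let $i<\dim Q/P$. Then every class in $H^i_{X_0}(X,\cL^{-1})$ becomes zero on some alteration $X'\to X$.
\end{theorem}

To match the references, note that $\cL$ is semiample, and that it is big because $X$ is generically finite over $\Spec Q/P$. If $\Bbbk$ has positive characteristic, then \cite[Theorem C]{BMP}, which builds on \cite{Bhatt,HH92}, gives the vanishing in the colimit over finite covers of $X$. If $\Bbbk$ has characteristic zero, take for $X'$ a resolution of singularities \cite{Hironaka}. Then $H^i_{X'_0}(X',\cL^{-1})$ is Matlis dual to $H^{\dim X'-i}(X',\omega_{X'}\otimes\cL)$, which is zero by \cite[Theorem B]{Mur}.

\subsection{Negligible complexes}
For a $Q$-module $N$ and a $Q$-scheme $X$, put $N_X=N\otimes^{\mathbf L}_Q\cO_X$. Thus $R_X$ is represented by the dg algebra $A_X=A\otimes_Q\cO_X$. All complexes $\cG$ below consist of vector bundles and satisfy $\cG_i=0$ for $i\ll0$, so their derived pullbacks are computed termwise. For such a complex on an alteration $X$ over $P$, set
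\[
\Hom_\infty(\cG,N)=\varinjlim_{X'\to X}\Hom_{D(X')}(\cG_{X'},N_{X'}),
\]
where $X'$ runs over the alterations over $P$ that dominate $X$. Exact triangles in the variable $\cG$ give long exact sequences.

\begin{definition}
The complex $\cG$ is \emph{negligible} if $\Hom_\infty(\cG[j],N)=0$ for all $j\geq 0$ and all $Q$-modules $N$ of finite length. A morphism $\cG\to N_X$ is \emph{eventually zero} if its class in $\Hom_\infty(\cG,N)$ is zero.
\end{definition}

\begin{lemma}\label{lem:negligible}
Let $X$ be an alteration over $P$.
\begin{enumerate}
\item If $\cL$ is a globally generated line bundle on $X$ and $j>\Ht P$, then $\cL[j]$ is negligible.
\item If $\cG_i[i]$ is negligible for every $i$, then so is $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ have finite length, and let $F$ be its minimal free resolution, which has length at most $d$.

(1) The complex $F_{X'}$ is exact away from $X'_0$, so
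\[
\Hom_\infty(\cL[j],N)=\varinjlim H^{-j}(X',\cL^{-1}\otimes F)=\varinjlim H^{-j}_{X'_0}(X',\cL^{-1}\otimes F).
\]
Filtering $F$ by its terms, it suffices to show that $\varinjlim H^{i-j}_{X'_0}(X',\cL^{-1})=0$ for $0\leq i\leq d$. This is Theorem~\ref{thm:vanishing}, because $i-j<d-\Ht P=\dim Q/P$.

(2) The subcomplex $\cG_{\leq d}$ is a finite iterated extension of the $\cG_i[i]$, so it is negligible. The quotient $\cG_{>d}$ is negligible because $F_{X'}$ lies in degrees at most $d$.
\end{proof}

Using Lemma~\ref{lem:approx}, we fix $\overline R=R/\n^tR$ so that $\Tor_*^Q(R,\Bbbk)\to\Tor_*^Q(\overline R,\Bbbk)$ is injective. For a morphism $\varphi\colon\cG\to R_X$, we write $\overline\varphi$ for its composite with $R_X\to\overline R_X$.

\begin{remark}\label{rem:fibre}
Suppose that $X=\Spec Q/P$ and that $\overline\varphi$ is eventually zero. Then $\varphi$ induces the zero map $H_*(\cG\otimes\Bbbk)\to\Tor_*^Q(R,\Bbbk)$. To see this, choose an alteration $X'$ on which $\overline\varphi$ vanishes, pull back to a point of $X'_0$, and use the choice of $\overline R$.
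\end{remark}

The next lemma is how unmixedness will enter.

\begin{lemma}\label{lem:lift}
Let $\iota\colon R\to M$ be an injection into a finitely generated $Q$-module, and let $\varphi\colon\cG\to R_X$ be a morphism with $\iota_X\circ\varphi=0$. If $\cG[1]$ is negligible, then $\overline\varphi$ is eventually zero.
\end{lemma}

\begin{proof}
Let $W$ be the cokernel of $\iota$. The hypothesis implies that $\varphi$ factors through the connecting map $W_X[-1]\to R_X$. By Lemma~\ref{lem:approx}, the composite $W[-1]\to R\to\overline R$ factors through $N[-1]$, where $N=W/\n^sW$ for some $s$. Hence $\overline\varphi$ factors through a morphism $\cG\to N_X[-1]$. This is eventually zero because $\Hom_\infty(\cG[1],N)=0$.
\end{proof}

\subsection{First applications}
Let $J^m\subseteq A$ be the $Q$-span of the monomials of length at least $m$ in the variables $T$, and set $J^m_X=J^m\otimes_Q\cO_X$. It lies in degrees at least $m$. If $I\cO_X=0$, then $\partial(T)\subseteq J^1_X$, so $J^m_X$ is a subcomplex of $A_X$. By Lemma~\ref{lem:negligible}, if $X$ is an alteration over a prime $P\supseteq I$ of height $h$, then
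\begin{equation}\label{eq:J}
J^{h+1}_X\ \text{ and }\ J^h_X[1]\ \text{ are negligible.}
\end{equation}

\begin{proposition}\label{prop:h+1}
The ring $R$ satisfies $(N_{h+1})$.
\end{proposition}

\begin{proof}
Take $X=\Spec Q/P$, where $P\supseteq I$ has height $h$. By \eqref{eq:J}, Remark~\ref{rem:fibre} applies to the inclusion $J^{h+1}_X\subseteq A_X$.
\end{proof}

The next statement can also be deduced from the order ideal theorem of Evans and Griffith \cite{EG}; compare \cite{Dutta}. We include a proof that works in every characteristic.

\begin{proposition}\label{prop:H1}
If $I$ is unmixed and not generated by a regular sequence, then $H_1(K^R)^h=0$.
\end{proposition}

\begin{proof}
Let $\bff$, $C$, $c_i$ and $\iota$ be as in Lemma~\ref{lem:embed}. By Lemma~\ref{lem:H1}, it suffices to show that $\Tor_h^Q(C,\Bbbk)\to\Tor^Q_h(R,\Bbbk)$ is zero. Since $I\neq(\bff)$, we can choose an associated prime $P$ of the submodule $I/(\bff)$ of $C$. It has height $h$, and it contains $\bff$ and all the $c_i$.

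On $X=\Spec Q/P$, the object $C_X$ is the Koszul complex on $\bff$, with zero differential. Its top term gives a morphism $\varphi\colon\cO_X[h]\to C_X\to R_X$. The composite $C\to R\to C^n$ is multiplication by $(c_1,\dots,c_n)$, so $\iota_X\circ\varphi=0$. As $\cO_X[h+1]$ is negligible, Lemma~\ref{lem:lift} and Remark~\ref{rem:fibre} finish the proof.
\end{proof}

\begin{proposition}\label{prop:component}
Let $P$ be a minimal prime of $I$ of height $h$ that is contained in no embedded prime of $I$. If $IQ_P$ is not generated by a regular sequence, then $R$ satisfies $(N_h)$.
\end{proposition}

\begin{proof}
Write $I=\mathfrak q\cap\mathfrak b$, where $\mathfrak q$ is the $P$-primary component and $\mathfrak b$ is the intersection of the other components of an irredundant primary decomposition. By hypothesis, some $y\in P$ is a nonzerodivisor on $Q/\mathfrak b$. Lemma~\ref{lem:embed} gives an embedding $\iota'\colon Q/\mathfrak q\to C^n$, where $C$ is defined by a regular sequence of length $h$ in $\mathfrak q$. Then
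\[
\iota\colon R\longrightarrow Q/\mathfrak b\oplus C^n,\qquad r\longmapsto (yr,\iota'(r)),
\]
is injective. Let $X=\Spec Q/P$, and let $\varphi\colon J^h_X\to A_X$ be the inclusion. By \eqref{eq:J}, Lemma~\ref{lem:lift} and Remark~\ref{rem:fibre}, it suffices to show that $\iota_X\circ\varphi=0$.

The first component vanishes because $y=0$ on $X$. The second goes from a complex in degrees at least $h$ to a complex in degrees at most $h$. It is therefore determined by the induced map $H_h(J_X^h)\to\Tor_h^Q(C^n,Q/P)=(Q/P)^n$. The target is torsion-free, so we may localize at $P$. The source is generated by products of $h$ variables in $T_1$, so we only need to check that $\Tor_1^{Q_P}(R_P,\kappa(P))^h=0$.

By Lemma~\ref{lem:H1}, any such product comes from $\Tor_h^{Q_P}(C',\kappa(P))$, where $C'\to R_P$ is a surjection from an Artinian complete intersection. Over $Q_P$, the functor $\Tor_h(-,\kappa(P))$ is isomorphic to the socle functor. The kernel of $C'\to R_P$ is nonzero by hypothesis, so it contains the socle of the Gorenstein ring $C'$. Hence the product is zero.
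\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first claim follows from Remark~\ref{rem:complete}, Proposition~\ref{prop:component} and Lemma~\ref{lem:criterion}. For the second, $I=\mathfrak a^{(m)}$ has no embedded primes. Let $P$ be a minimal prime of $\mathfrak a$ of height two. The fibre cone of $\mathfrak aQ_P$ has dimension two, so $IQ_P=\mathfrak a^mQ_P$ needs at least $m+1\geq 3$ generators. This also forces $I\subseteq\n^2$: if $x\in I\smallsetminus\n^2$, then $Q_P/(x)$ is a discrete valuation ring and $IQ_P$ is generated by two elements. Thus the first claim applies.
\end{proof}

\section{Third technique: Blowing up the ideal}

Let $Z=\Proj\bigoplus_{m\geq0}I^m$ be the blow-up of $I$, which is an alteration over the zero ideal. The line bundle $\cL=I\cO_Z$ is globally generated. With $\cE=A_1\otimes_Q\cO_Z$, the differential of $A$ gives an exact sequence of vector bundles
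\[
0\longrightarrow\cK\longrightarrow\cE\longrightarrow\cL\longrightarrow0.
\]

\begin{lemma}\label{lem:wedge}
The complex $(\bigwedge^r\cK\otimes\cL^a)[j]$ is negligible whenever $a\geq0$ and $j>r\geq 0$.
\end{lemma}

\begin{proof}
For $r=0$ this is Lemma~\ref{lem:negligible}(1). For $r\geq1$, the exact sequence $0\to\bigwedge^r\cK\to\bigwedge^r\cE\to\bigwedge^{r-1}\cK\otimes\cL\to0$ gives a triangle
\[
\textstyle(\bigwedge^{r-1}\cK\otimes\cL^{a+1})[j-1]\longrightarrow(\bigwedge^r\cK\otimes\cL^a)[j]\longrightarrow(\bigwedge^r\cE\otimes\cL^a)[j].
\]
The left term is negligible by induction on $r$, and the right term is negligible because $\cE$ is trivial.
\end{proof}

Now set $\cN=\cK\oplus(A_Z)_{\geq2}$. Since $\partial(\cK)=0$ and $\partial((A_Z)_2)\subseteq\cK$, this is a dg ideal of $A_Z$, and hence so is $\cN^h$. Let $S^s\subseteq A$ be the $Q$-span of the monomials of length $s$ in the variables $T_{\geq2}$. We claim that, as graded vector bundles,
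\begin{equation}\label{eq:Nh}
\cN^h=\Big(\bigoplus_{r+s=h}{\textstyle\bigwedge^r}\cK\otimes_Q S^s\Big)\oplus J^{h+1}_Z.
\end{equation}
Indeed, locally we can write $\cE=\cK\oplus\cO_Ze$. Then $A_Z$ is the free algebra on $e$, a basis of $\cK$, and $T_{\geq2}$, and $\cN$ is generated by all of these variables except $e$. Since $e^2=0$, every monomial of length greater than $h$ lies in $\cN^h$. A monomial of length $h$ lies in $\cN^h$ exactly when it does not involve $e$, and shorter monomials never do. This proves \eqref{eq:Nh}.

\begin{proposition}\label{prop:blowup}
Assume that $I$ is unmixed, and let $\psi\colon\cN^h\to A_Z$ be the inclusion. Then $\overline\psi$ is eventually zero.
\end{proposition}

\begin{proof}
By \eqref{eq:Nh}, the complex $\cN^h$ lies in degrees at least $h$, and each of its terms is a direct sum of bundles $\bigwedge^r\cK$ with $0\leq r\leq h$. So $\cN^h[1]$ is negligible by Lemmas~\ref{lem:wedge} and~\ref{lem:negligible}(2).

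Let $\iota\colon R\to C^n$ be as in Lemma~\ref{lem:embed}. The object $C_Z$ is the Koszul complex on $f_1,\dots,f_h$ over $\cO_Z$. Its homology sheaves vanish in degrees at least $h$, because $f_1$ is a nonzerodivisor on $\cO_Z$. Therefore every morphism $\cN^h\to (C^n)_Z$ in $D(Z)$ is zero, and Lemma~\ref{lem:lift} applies.
\end{proof}

At a point of $Z$ over $\n$, the complex $\cN^h$ misses some monomials of length $h$. To reach them we have to vary the point and compare the results.

\begin{theorem}\label{thm:main}
If $I$ is unmixed of height $h$ and not generated by a regular sequence, then $R$ satisfies $(N_h)$.
\end{theorem}

\begin{proof}
The complex $(T)^h\subseteq\Bbbk[T]$ lies in degrees at least $h$. In degree $h$ it is spanned by products of $h$ variables in $T_1$, and these are boundaries in $\Bbbk[T]$ by Proposition~\ref{prop:H1}. It remains to treat degrees $i>h$. Fix a minimal prime $P$ of $I$.

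\emph{Step 1: Passing to the monomials of length $h$.} Let $X$ be an alteration over $P$. Let $\cG$ be a subcomplex with $J^{h+1}_X\subseteq\cG\subseteq J^h_X$, such that $\cG/J_X^{h+1}$ consists of vector bundles. By \eqref{eq:J}, the projection induces an isomorphism
\begin{equation}\label{eq:iso}
\Hom_\infty(\cG/J_X^{h+1},\overline R)\xrightarrow{\ \cong\ }\Hom_\infty(\cG,\overline R).
\end{equation}
Put $\cS_X=J^h_X/J^{h+1}_X$, and let $\varphi\colon J^h_X\to A_X$ be the inclusion. Both are pulled back from $\Spec Q/P$. By \eqref{eq:iso}, there is a unique class $\beta\in\Hom_\infty(\cS_X,\overline R)$ that maps to the class of $\overline\varphi$.

\emph{Step 2: The class $\beta$ vanishes on enough subcomplexes.} By Proposition~\ref{prop:blowup}, there is an alteration $Z'\to Z$ on which $\overline\psi$ is zero. Let $\sigma\subseteq T_1$ be a subset with at most $h-1$ elements. The fibre of $Z$ over $P$ is $\Proj\bigoplus_m I^m\otimes_Q\kappa(P)$. It has dimension $h-1$, since $IQ_P$ is primary to the maximal ideal of $Q_P$. Hence the sections $\partial(\tau)$ of $\cL$, for $\tau\in\sigma$, have a common zero on this fibre.

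As $Z'\to Z$ is surjective, these sections also vanish at some closed point $z$ of the fibre of $Z'$ over $P$. Let $X_\sigma$ be the closure of $z$ in $Z'$, with its reduced structure. The extension $\kappa(P)\subseteq\kappa(z)$ is finite, so we may regard $X_\sigma$ as an alteration over $P$. Since $X_\sigma$ is integral, the sections $\partial(\tau)$ of $\cL$ vanish on all of $X_\sigma$. In other words, each $\tau\in\sigma$ is a section of the pullback of $\cK$ to $X_\sigma$.

Let $\cG_\sigma$ be the pullback of $\cN^h$ to $X_\sigma$. By \eqref{eq:Nh}, it is a subcomplex with $J^{h+1}_{X_\sigma}\subseteq\cG_\sigma\subseteq J^h_{X_\sigma}$. The quotient $\cS_\sigma=\cG_\sigma/J^{h+1}_{X_\sigma}$ is a complex of subbundles of $\cS_{X_\sigma}$, and it contains every monomial of length $h$ whose factors of degree one all belong to $\sigma$. The restriction of $\overline\varphi$ to $\cG_\sigma$ is the pullback of $\overline\psi$, so it is zero. By \eqref{eq:iso} for $\cG_\sigma$, the restriction of $\beta$ to $\cS_\sigma$ is zero.

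\emph{Step 3: Restricting to a point.} There are finitely many sets $\sigma$. We can therefore choose one alteration $X$ over $P$, dominating all the $X_\sigma$, on which $\beta$ is represented by a morphism $\beta_X\colon\cS_X\to\overline R_X$ with two properties: the composite $J^h_X\to\cS_X\to\overline R_X$ is $\overline\varphi$, and $\beta_X$ is zero on the pullback of each $\cS_\sigma$.

Choose a point of $X_0$, with residue field $\ell$, and pull everything back to it. The complex $\cS_X$ becomes $(T)^h/(T)^{h+1}\otimes_\Bbbk\ell$. Its differential is zero, because $\partial(T)\subseteq(T)^2$ in $\Bbbk[T]$. For each $i$ we obtain a factorization
\[
H_i((T)^h)\otimes_\Bbbk\ell\longrightarrow\big((T)^h/(T)^{h+1}\big)_i\otimes_\Bbbk\ell\xrightarrow{\ \beta_i\ }\Tor^Q_i(\overline R,\Bbbk)\otimes_\Bbbk\ell
\]
of the map induced by $\overline\varphi$. Suppose that $i>h$. A monomial of length $h$ and degree $i$ has at most $h-1$ factors of degree one. It thus lies in the fibre of some $\cS_\sigma$, so $\beta_i$ kills it. These monomials span the middle term, and hence $\beta_i=0$. By the choice of $\overline R$, the map $H_i((T)^h)\to H_i(\Bbbk[T])=\Tor^Q_i(R,\Bbbk)$ is zero.
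\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
We may assume that $Q$ is complete, by Remark~\ref{rem:complete}. If $I$ is generated by a regular sequence, then $H_*(K^R)$ is an exterior algebra on $h$ classes of degree one, so $H_1(K^R)^h\neq0$. The rest of Theorem~\ref{thmB} follows from Proposition~\ref{prop:h+1}, Theorem~\ref{thm:main} and Lemma~\ref{lem:criterion}.

In Theorem~\ref{thmA} we have just seen that (iii) implies (ii), and (ii) implies (i) because Golod rings have trivial products on $H_{\geq1}(K^R)$. If (iii) fails, then $R$ satisfies $(N_2)$ by Theorem~\ref{thm:main}, so it is Golod by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Examples and open problems}

We first show that associated primes of height $h+1$ are enough to break our results, whatever the components of height $h$ may be.

\begin{example}\label{ex:mixed}
Let $I\subseteq \n^2$ be unmixed of height $h$ and not a complete intersection, and let $\bff$ be a regular sequence of length $h$ in $I$. In $Q'=Q[[y]]$ consider
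\[
I'=(\bff)+yIQ'=IQ'\cap(\bff,y),\qquad R'=Q'/I'.
\]
The associated primes of $I'$ have height $h$ or $h+1$. Its components of height $h$ are those of $IQ'$, and $I'\neq IQ'$. Thus $I'$ is not unmixed, and so it is not a complete intersection. Setting $y=0$ gives a map of algebras $\Tor_*^{Q'}(R',\Bbbk)\to\Tor_*^Q(Q/(\bff),\Bbbk)$ that preserves the classes of the $f_i$. Therefore $H_1(K^{R'})^h\neq0$, and $R'$ is not Golod if $h\geq 2$.

A special case is $I'=(x_1^2,x_2^2,x_1x_2y)$, which shows that the condition on embedded primes in Theorem~\ref{thmC} is needed. The radical non-Golod ideal $(x_1x_3,x_1x_4,x_2x_5)$ from \cite[Section 3]{BCD} shows that the condition on $IQ_P$ is needed too.
\end{example}

\begin{example}
For $h\geq2$, let $R=\Bbbk[[x,y,z_1,\dots,z_{h-2}]]/(x^2,xy,y^2,z_1^2,\dots,z_{h-2}^2)$. The defining ideal is unmixed of height $h$ and is not a complete intersection. By the K\"unneth formula, $H_1(K^R)^{h-1}\neq0$. So the exponent $h$ in Theorem~\ref{thmB} cannot be lowered, and two is the largest height for which the dichotomy of Theorem~\ref{thmA} holds.
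\end{example}

Our results suggest that the Koszul complex of an unmixed ideal of height $h$ behaves in some respects as though the projective dimension were $h$. In projective dimension three, all Massey products with at least three entries vanish for degree reasons. This leads to the following question.

\begin{question}
Let $I$ be unmixed of height three, with $H_{\geq1}(K^R)^2=0$. Is $R$ Golod?
\end{question}

Finally, if the Lusternik--Schnirelmann category of $R$, in the sense of \cite{BH,BGP}, is less than $m$, then $R$ satisfies $(N_m)$. We do not know whether Theorem~\ref{thm:main} holds in this stronger form for $h\geq3$.

\begin{question}
If $I$ is unmixed of height $h$ and not a complete intersection, is the Lusternik--Schnirelmann category of $R$ at most $h-1$?
\end{question}

\end{document}
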